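\documentclass[12pt]{amsart}

\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\newcommand\Prob{{\mathbb P}}
\newcommand\BB{{\mathbb B}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\Mfin{\mathfrak{M}_{\mathrm{fin}}}
\newcommand\Conf{{\mathrm{Conf}}}
\newcommand\scrI{{\mathscr I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Convergence of infinite determinantal measures]{Convergence of Infinite Determinantal Measures via the Gram Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bufetov's convergence theorem for infinite determinantal measures, both on the space of configurations and on the space of finite measures. The proof uses a single Gram operator. Its inverse gives the correlation kernel, and its Fredholm determinant gives the integral of a multiplicative functional. Induced processes and perturbations of any finite rank are thus treated in one step, and no tightness argument is required. The sufficient conditions for tightness follow from the same formula for the kernel.
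\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the second of Bufetov's papers \cite{I,II,III} on the ergodic decomposition of infinite Pickrell measures. A reference such as Proposition II.2.6 points to the arXiv version of \cite{II}. No result of the series is used in our proofs.

An infinite determinantal measure is attached to a space $H=L+V$, where $L$ is a closed subspace of $L_2$ and $V$ is a finite-dimensional space of locally square-integrable functions. The main result of \cite{II} (Proposition II.2.6, Corollary II.2.7 and Proposition II.3.13) says that this measure, once multiplied by a multiplicative functional $\Psi_g$ and normalized, depends continuously on $L$ and $V$. In \cite{II} the projection onto $\sqrt gH$ is built in stages: $L$ is replaced by $\sqrt gL$, and then vectors are adjoined one at a time, with control of angles. The limit measure is identified by means of the theory developed in \cite{I}. A separate compactness argument, covering each stage, gives convergence on the space of finite measures.

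In Section 2 we parametrize all of $\sqrt gH$ by one operator $T$ and form its Gram operator $G$. The projection onto $\sqrt gH$ is $TG^{-1}T^*$, and the integral of $\Psi_g$ is a constant times $\det G$. The hypotheses of \cite{II} make $G$ converge in norm, and convergence of the kernels follows at once (Theorem \ref{main-op}). Convergence of the measures in both topologies is read off from Laplace transforms. This proves the main result, Theorem \ref{main}. We end the section by showing that induced processes return to the unperturbed process; the angle condition imposed in \cite{II} proves to be superfluous.

The ingredients have known antecedents. The projection formula is the one from least squares. For $V=0$ it reduces to the kernel of \cite{Buf12,Buf13}; see also the block computation of Bufetov and Olshanski \cite{BufOl}. Passing to the limit in a bounded operator placed between two Hilbert--Schmidt factors is a device from the proof of Proposition II.2.3. Our determinant formula is Andr\'eief's identity \cite{And} when $L=0$, and identifying a measure through a ratio of determinants is the method of \cite{Buf12}. The simplification comes from putting $V$ inside the Gram operator from the start.

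Section 3 derives the tightness criteria of \cite{II} from one bound on the intensity. Estimates of this kind were used by Borodin and Olshanski \cite{BO}, and later in \cite{III,Qiu}, to show that ergodic components have no Gaussian part. Section 2 does not depend on them.

\section{Convergence of projections and of determinantal measures}

\subsection{Notation and classical facts}

Let $E$ be a locally compact Polish space with a sigma-finite Borel measure $\mu$, and write $L_2=L_2(E,\mu)$. Bounded sets are the relatively compact ones. All sets and functions are Borel, and functions act on $L_2$ by multiplication. The trace class $\scrI_1$ and the Hilbert--Schmidt class $\scrI_2$ have norms $\|\cdot\|_1$ and $\|\cdot\|_2$. Membership and convergence in $\scrI_{1,\loc}$ refer to the operators $\chi_BK\chi_B\in\scrI_1$, for all bounded $B$.

The space $\Conf(E)$ of locally finite configurations carries the vague topology. The space $\Mfin(Y)$ of finite measures on $Y$ carries the weak topology. For $a\colon E\to[0,1]$ and $f\colon E\to[0,\infty)$ put
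$$
\Psi_a(X)=\prod_{x\in X}a(x),\qquad \sigma_f(X)=\sum_{x\in X}f(x)\delta_x .
$$
We use three classical facts.

\smallskip
(A) \cite[Chapters 2, 3]{Simon} The determinant $\det(1+R)$ is continuous in $R\in\scrI_1$, is multiplicative, and is nonzero exactly when $1+R$ is invertible. For $R,S\in\scrI_2$ one has $\|RS\|_1\le\|R\|_2\|S\|_2$ and $\det(1+RS)=\det(1+SR)$.

\smallskip
(B) \cite{Macchi,Sosh} A positive contraction $K\in\scrI_{1,\loc}$ defines a probability measure $\Prob_K$ on $\Conf(E)$ such that
\begin{equation}\label{laplace}
\int\Psi_a\,d\Prob_K=\det\bigl(1-\sqrt{1-a}\,K\sqrt{1-a}\bigr)
\end{equation}
whenever $a\colon E\to[0,1]$ equals $1$ off a bounded set. Its intensity $\xi_K$ satisfies $\int f\,d\xi_K=\tr\sqrt fK\sqrt f$.

\smallskip
(C) \cite[Theorem 4.11]{Kal} Random Radon measures $\eta_n$ on a locally compact Polish space converge in distribution to $\eta$, for the vague topology, if and only if
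$\mathbb E\,e^{-\int\varphi\,d\eta_n}\to\mathbb E\,e^{-\int\varphi\,d\eta}$ for all continuous compactly supported $\varphi\ge0$. In particular, these expectations determine the law.

\smallskip
Formula \eqref{laplace} extends to every $a$ with $\sqrt{1-a}\,K\sqrt{1-a}\in\scrI_1$. Indeed, replace $a$ by $1$ outside bounded sets $B_k\uparrow E$, and use dominated convergence on the left and (A) on the right. For unbounded $f$, the symbol $\tr\sqrt fK\sqrt f$ means $\|S\|_2^2$ with $S=\sqrt fK^{1/2}$; when this is finite, $\sqrt fK\sqrt f$ means $SS^*$.

\subsection{From operators to measures}

\begin{proposition}\label{op-meas}
Let $K_n,K\in\scrI_{1,\loc}$ be positive contractions.
\begin{enumerate}
\item If $K_n\to K$ in $\scrI_{1,\loc}$, then $\Prob_{K_n}\to\Prob_K$ in $\Mfin(\Conf(E))$.
\item Let $f\ge0$ and $f_1=\min(f,1)$. If $\sqrt{f_1}K_n\sqrt{f_1}\to\sqrt{f_1}K\sqrt{f_1}$ in $\scrI_1$, then $\sigma_f(X)$ is almost surely a finite measure, and
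$(\sigma_f)_*\Prob_{K_n}\to(\sigma_f)_*\Prob_K$ in $\Mfin(\Mfin(E))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take $a=e^{-\varphi}$ in \eqref{laplace} and apply (A) and (C).

In (2), the sum $\sum_{x\in X}f_1(x)$ has finite mean. Hence it converges almost surely, and then so does $\sum_{x\in X}f(x)$. Regard $\sigma_f(X)$ as a measure on the one-point compactification $\widehat E$, where the vague and weak topologies agree. For a continuous $\varphi\ge0$ on $\widehat E$ we have $e^{-\int\varphi\,d\sigma_f(X)}=\Psi_a(X)$ with $a=e^{-\varphi f}$. Since $\sqrt{1-a}$ is a bounded function times $\sqrt{f_1}$, the determinants \eqref{laplace} converge. By (C) we obtain convergence in $\Mfin(\Mfin(\widehat E))$.

By the portmanteau theorem, if $Y$ is a Borel subset of a metric space $Z$, then $\Mfin(Y)$ is a topological subspace of $\Mfin(Z)$. Apply this to $E\subset\widehat E$ and then to $\Mfin(E)\subset\Mfin(\widehat E)$.
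\end{proof}

\subsection{The Gram operator}

A \emph{triple} $(L,g,w)$ consists of a closed subspace $L\subset L_2$ with orthogonal projection $\Pi$, a function $g\colon E\to[0,1]$, and vectors $w_1,\dots,w_m\in L_2$, where $m\ge0$. Write $Wc=\sum c_iw_i$ for $c\in\mathbb C^m$, and define
$$
T\colon L_2\oplus\mathbb C^m\to L_2,\qquad T(u,c)=\sqrt g\,\Pi u+Wc .
$$
The range of $T$ is $M=\sqrt gL+\Span(w_1,\dots,w_m)$. Let $N$ be the orthogonal projection onto $L^\perp\oplus0$. The \emph{Gram operator} of the triple is
\begin{equation}\label{gram}
G=T^*T+N=
\begin{pmatrix}
1-\Pi(1-g)\Pi&\Pi\sqrt g\,W\\
W^*\sqrt g\,\Pi&W^*W
\end{pmatrix}.
\end{equation}
We call the triple \emph{nondegenerate} if $\sqrt g\,u+Wc=0$ with $u\in L$ forces $u=0$ and $c=0$.

\begin{proposition}\label{proj}
\begin{enumerate}
\item If $G$ is invertible, then $M$ is closed, and the orthogonal projection onto $M$ is $P=TG^{-1}T^*$.
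\item If $\sqrt{1-g}\,\Pi\in\scrI_2$, then $G-1\in\scrI_1$, and $G$ is invertible exactly when the triple is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $TN=0$, we have $GN=N$, so $PT=TG^{-1}(G-N)=T$. Thus the bounded self-adjoint operator $P$ maps into $M$ and fixes every vector of $M$. This proves (1).

In (2), the inclusion $G-1\in\scrI_1$ is visible in \eqref{gram}. By the Fredholm alternative, $G$ is invertible if and only if it is injective. Since $\langle Gz,z\rangle=\|Tz\|^2+\|Nz\|^2$, injectivity is nondegeneracy.
\end{proof}

Consequently, if $G$ is invertible and $\sqrt f\,T\in\scrI_2$, then
\begin{equation}\label{sandwich}
\sqrt fP\sqrt f=(\sqrt f\,T)\,G^{-1}(\sqrt f\,T)^*\in\scrI_1 .
\end{equation}
Taking $f=\chi_B$, we see that $P\in\scrI_{1,\loc}$ whenever $\Pi\in\scrI_{1,\loc}$.

\subsection{Induced processes and finite-rank perturbations}

Consider triples $(L_n,g,w^{(n)})$ and $(L,g,w)$ with the same $g$ and $m$. Objects attached to the former carry the index $n$. For a function $f\ge0$ we shall use the condition
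\begin{equation}\label{ftr}
\lim_{n\to\infty}\tr\sqrt f\,\Pi_n\sqrt f=\tr\sqrt f\,\Pi\sqrt f<\infty .
\end{equation}
It holds, in particular, if $\sqrt f\,\Pi_n\sqrt f\to\sqrt f\,\Pi\sqrt f$ in $\scrI_1$, as is assumed in Proposition II.3.13.

\begin{theorem}\label{main-op}
Assume
\begin{enumerate}
\item $\Pi_n\to\Pi$ strongly;
\item the function $1-g$ satisfies \eqref{ftr};
\item $w_i^{(n)}\to w_i$ in $L_2$ for $i=1,\dots,m$;
\item the triple $(L,g,w)$ is nondegenerate.
\end{enumerate}
Then $G$ is invertible, so is $G_n$ for large $n$, and $P_n\to P$ strongly. Moreover, the following hold.
\begin{enumerate}
\item[(a)] Let $f$ satisfy \eqref{ftr}, and let $\sqrt f\,w_i^{(n)}\to\sqrt f\,w_i$ in $L_2$ for all $i$, which is automatic if $f$ is bounded or $m=0$. Then
$$\sqrt fP_n\sqrt f\to\sqrt fP\sqrt f\quad\text{in }\scrI_1 .$$
\item[(b)] Let $\Pi_n\to\Pi$ in $\scrI_{1,\loc}$. Then $P_n\to P$ in $\scrI_{1,\loc}$ and $\Prob_{P_n}\to\Prob_P$ in $\Mfin(\Conf(E))$. For every $f$ satisfying \eqref{ftr}, bounded or not,
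$$(\sigma_f)_*\Prob_{P_n}\to(\sigma_f)_*\Prob_P\quad\text{in }\Mfin(\Mfin(E)).$$
\end{enumerate}
\end{theorem}

{\bf Remark.} Convergence in $\scrI_{1,\loc}$ implies assumption (1). It gives $\langle\Pi_nu,v\rangle\to\langle\Pi u,v\rangle$ for $u,v$ of bounded support, hence for all $u,v$, and $\|\Pi_nu\|^2=\langle\Pi_nu,u\rangle$.

\begin{proof}
Condition \eqref{ftr} implies
\begin{equation}\label{hs}
\sqrt f\,\Pi_n\to\sqrt f\,\Pi\quad\text{in }\scrI_2 .
\end{equation}
Indeed, the norms converge by \eqref{ftr}. By (1), the matrix elements $\langle\Pi_nu,\sqrt fv\rangle$ converge for all $u$ and a dense set of $v$, so the sequence converges weakly in the Hilbert space $\scrI_2$. Weak convergence together with convergence of norms gives \eqref{hs}.

By \eqref{hs} with $f=1-g$, the upper left block of $G_n$ converges in norm. The other blocks converge in norm because $w_i^{(n)}\to w_i$ and $\Pi_n\sqrt g\,w_i^{(n)}\to\Pi\sqrt g\,w_i$. The limit $G$ is invertible by Proposition \ref{proj}. Hence $G_n$ is invertible for large $n$, and
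$$G_n^{-1}\to G^{-1}\quad\text{in norm}.$$
Since $T_n\to T$ and $T_n^*\to T^*$ strongly, $P_n\to P$ strongly.

In (a), the operators $\sqrt f\,T_n=(\sqrt g\sqrt f\,\Pi_n,\ \sqrt f\,W_n)$ converge to $\sqrt f\,T$ in $\scrI_2$ by \eqref{hs}, and we pass to the limit in \eqref{sandwich}.

For (b), apply (a) to the bounded functions $\chi_B$ and $\min(f,1)$; the latter inherits \eqref{hs}, and hence \eqref{ftr}, from $f$. Then use Proposition \ref{op-meas}.
\end{proof}

Two special cases give Propositions II.2.3--II.2.5 and the first two parts of Proposition II.3.13.

\begin{corollary}
The conclusions of Theorem \ref{main-op} hold in each of the following situations.
\begin{enumerate}
\item[(i)] $g=1$, assumptions (1) and (3) hold, and $w_k\notin L+\Span(w_1,\dots,w_{k-1})$ for all $k$. Here $P_n$ projects onto $L_n+\Span(w^{(n)}_1,\dots,w^{(n)}_m)$.
\item[(ii)] $m=0$, assumptions (1) and (2) hold, and $1+(g-1)\Pi$ is invertible. Here $1+(g-1)\Pi_n$ is invertible for large $n$, and
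$$P_n=\sqrt g\,\Pi_n\bigl(1+(g-1)\Pi_n\bigr)^{-1}\sqrt g,$$
with the same formula for $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), assumption (2) is trivial and the condition on $w$ is (4). In (ii), put $S=(g-1)\Pi$. The operators $G=1+\Pi S$ and $1+S\Pi=1+S$ are simultaneously invertible. From $G\Pi=\Pi(1+S)$ we get $\Pi G^{-1}\Pi=\Pi(1+S)^{-1}$. The same applies to $\Pi_n$.
\end{proof}

{\bf Remark.} Proposition II.3.13 is derived from statements that assume $f$ bounded, and is applied in \cite{III} with $f(x)=\min(x,1)$. For unbounded $f$, the condition on $w^{(n)}$ in (a) is necessary. Indeed, the conclusion of (a) gives \eqref{hs} for $P_n$, whence $\sqrt f\,w_i^{(n)}=\sqrt fP_nw_i^{(n)}\to\sqrt f\,w_i$. The condition can fail: in $\ell_2(\mathbb N)$ take $L_n=L=0$, $g=1$, $w^{(n)}=\delta_1+n^{-1}\delta_n$ and $f(k)=k^2$.

\subsection{Infinite determinantal measures}

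Let $L$ be the range of an orthogonal projection $\Pi\in\scrI_{1,\loc}$. Let $V$ be a space of locally square-integrable functions with basis $v_1,\dots,v_m$, let $H=L+V$, and let $E_0\subset E$. The standing assumption of the theory (see \cite{I} and \cite[Assumption 2]{Buf13}) reads as follows.

\begin{assumption}\label{lve}
\begin{enumerate}
\item $\chi_{E\setminus E_0}\Pi\in\scrI_2$;
\item $\chi_{E_0}V\subset L_2$;
\item if $u\in L$, $v\in V$ and $\chi_{E_0}(u+v)=0$, then $u=v=0$.
\end{enumerate}
\end{assumption}

Call $g\colon E\to[0,1]$ \emph{admissible} if $\sqrt{1-g}\,\Pi\in\scrI_2$ and $\sqrt gV\subset L_2$. For such $g$, let $T_g$ and $G_g$ be the operators of the triple $(L,g,w)$ with $w_i=\sqrt g\,v_i$, and set
$$D(g)=\det G_g .$$
If moreover $g>0$ on $E_0$, then the triple is nondegenerate by Assumption \ref{lve}(3). In that case Proposition \ref{proj} shows that $D(g)\ne0$, that $\sqrt gH$ is closed, and that the projection $\Pi^g$ onto $\sqrt gH$ lies in $\scrI_{1,\loc}$. This applies to $g=\chi_{E_0\cup B}$ for every bounded $B$.

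By definition, an \emph{infinite determinantal measure} $\BB=\BB(H,E_0)$ is a measure on $\Conf(E)$ with two properties. First, almost every configuration has finitely many particles outside $E_0$. Second, for every bounded $B$ and $h=\chi_{E_0\cup B}$, the restriction $\Psi_h\BB$ of $\BB$ to the configurations contained in $E_0\cup B$ is a positive multiple of $\Prob_{\Pi^h}$.

\begin{proposition}\label{det}
There is a constant $c\ne0$ such that, for all admissible $g$,
$$\int\Psi_g\,d\BB=c\,D(g).$$
If also $g>0$ on $E_0$, then $\Psi_g\BB=c\,D(g)\,\Prob_{\Pi^g}$.
\end{proposition}

\begin{proof}
Let $h$ be admissible and positive on $E_0$, and let $a\colon E\to[0,1]$ satisfy $\sqrt{1-a}\,\Pi\in\scrI_2$. Then $ah$ is admissible, because $1-ah\le(1-a)+(1-h)$. The operator $S=\sqrt{1-a}\,T_h$ lies in $\scrI_2$, and $G_{ah}=G_h-S^*S$. By \eqref{laplace}, \eqref{sandwich} and (A),
\begin{equation}\label{ratio}
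\int\Psi_a\,d\Prob_{\Pi^h}=\det(1-SG_h^{-1}S^*)=\det(1-G_h^{-1}S^*S)=\frac{D(ah)}{D(h)} .
\end{equation}

Take bounded sets $B_k\uparrow E$ with $B_0=\varnothing$, and put $h_k=\chi_{E_0\cup B_k}$. The definition of $\BB$ gives $\Psi_{h_k}\BB=c_kD(h_k)\Prob_{\Pi^{h_k}}$ with $c_k\ne0$. So, by \eqref{ratio},
$$\int\Psi_{gh_k}\,d\BB=c_kD(gh_k)$$
for admissible $g$. The choice $g=h_0$ shows that $c_k=c_0$ for all $k$. As $k\to\infty$, we have $\Psi_{gh_k}\uparrow\Psi_g$ almost everywhere. Also
$$\|G_g-G_{gh_k}\|_1=\|(1-h_k)T_g\|_2^2\to0,$$
since $(1-h_0)T_g\in\scrI_2$. This proves the first claim, with $c=c_0$.

Now let $g>0$ on $E_0$, and take $a=e^{-\varphi}$ with $\varphi$ as in (C). By the first claim and \eqref{ratio}, both $\Psi_g\BB$ and $cD(g)\Prob_{\Pi^g}$ assign the integral $cD(ag)$ to $\Psi_a$. Hence they coincide.
\end{proof}

We arrive at Proposition II.2.6, Corollary II.2.7 and the third part of Proposition II.3.13.

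\begin{theorem}\label{main}
Let $(L_n,V_n,E_0)$ and $(L,V,E_0)$ satisfy Assumption \ref{lve}. Put $H_n=L_n+V_n$ and $H=L+V$, and let $\BB_n$, $\BB$ be the corresponding infinite determinantal measures. Let $g\colon E\to(0,1]$ be admissible for all these data. Assume
\begin{enumerate}
\item $\Pi_n\to\Pi$ in $\scrI_{1,\loc}$;
\item $\tr\sqrt{1-g}\,\Pi_n\sqrt{1-g}\to\tr\sqrt{1-g}\,\Pi\sqrt{1-g}$;
\item $V_n$ and $V$ have bases $v_i^{(n)}$ and $v_i$, $i=1,\dots,m$, with $\sqrt g\,v_i^{(n)}\to\sqrt g\,v_i$ in $L_2$.
\end{enumerate}
Then
\begin{enumerate}
\item[(a)] the subspaces $\sqrt gH_n$ and $\sqrt gH$ are closed, and the projections onto them satisfy $\Pi_n^g\to\Pi^g$ in $\scrI_{1,\loc}$;
\item[(b)] $\Psi_g$ has a finite positive integral with respect to $\BB_n$ and $\BB$, and
$$
\frac{\Psi_g\BB_n}{\int\Psi_g\,d\BB_n}\to\frac{\Psi_g\BB}{\int\Psi_g\,d\BB}\quad\text{in }\Mfin(\Conf(E));
$$
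\item[(c)] if $f\ge0$ satisfies \eqref{ftr}, then the images of these measures under $\sigma_f$ converge in $\Mfin(\Mfin(E))$;
\item[(d)] if, in addition, $f$ is bounded, or more generally $\sqrt{fg}\,v_i^{(n)}\to\sqrt{fg}\,v_i$ in $L_2$ for all $i$, then $\sqrt f\,\Pi_n^g\sqrt f\to\sqrt f\,\Pi^g\sqrt f$ in $\scrI_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $g>0$, the triples with $w_i^{(n)}=\sqrt g\,v_i^{(n)}$ and $w_i=\sqrt g\,v_i$ are all nondegenerate, so the subspaces are closed. By Proposition \ref{det}, the integrals are finite and positive, and the normalized measures are $\Prob_{\Pi_n^g}$ and $\Prob_{\Pi^g}$. The rest is Theorem \ref{main-op}.
\end{proof}

\subsection{Return to the unperturbed process}

The next statement contains Proposition II.2.8 and Corollary II.2.9, without their condition on angles.

\begin{proposition}
Let Assumption \ref{lve} hold, and let $V\cap L_2=0$. If admissible functions $g_n$ tend to $1$ pointwise on $E$ and uniformly on $E_0$, then $\Pi^{g_n}\to\Pi$ in $\scrI_{1,\loc}$.
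\end{proposition}

\begin{proof}
Fix a norm $|\cdot|$ on $V$. Then $\lambda_n=\inf_{|v|=1}\|\sqrt{g_n}\,v\|\to\infty$. Otherwise compactness of the unit sphere of $V$ and Fatou's lemma would give a nonzero vector in $V\cap L_2$.

For large $n$, choose an orthonormal basis $w_i^{(n)}=\sqrt{g_n}\,v_i^{(n)}$ of $\sqrt{g_n}V$, and consider the triple $(L,g_n,w^{(n)})$. As $|v_i^{(n)}|\le1/\lambda_n$, we have $\chi_{E_0\cup B}w_i^{(n)}\to0$ in $L_2$ for every bounded $B$. Next,
\begin{gather*}
\|\sqrt{1-g_n}\,\Pi\|\le\sup_{E_0}\sqrt{1-g_n}+\|\sqrt{1-g_n}\,\chi_{E\setminus E_0}\Pi\|_2,\\
\|\Pi\sqrt{g_n}\,w_i^{(n)}\|\le\|\chi_{E_0\cup B}w_i^{(n)}\|+\|\chi_{E\setminus(E_0\cup B)}\Pi\|_2 .
\end{gather*}
By Assumption \ref{lve}(1) and dominated convergence, both left-hand sides tend to zero; in the second line let $n\to\infty$ and then $B\uparrow E$. Since $W_n^*W_n=1$, formula \eqref{gram} gives $G_n\to1$ in norm. Finally, $\chi_BT_n\to(\chi_B\Pi,0)$ in $\scrI_2$, so \eqref{sandwich} yields $\chi_B\Pi^{g_n}\chi_B\to\chi_B\Pi\chi_B$ in $\scrI_1$.
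\end{proof}

\section{Tightness of families of determinantal measures}

\subsection{A criterion in terms of intensities}

A family of finite measures is \emph{tight} if the total masses are bounded and the masses outside suitable compact sets are uniformly small. By Prokhorov's theorem, a tight family is weakly precompact. The following standard argument proves Proposition II.3.2 and its determinantal case, Proposition II.3.6.

\begin{proposition}\label{tight}
Let $\Prob_\alpha$ be probability measures on $\Conf(E)$ with intensities $\xi_\alpha$, and let $f\ge0$. If the family $f\xi_\alpha$ is tight, then so is the family $(\sigma_f)_*\Prob_\alpha$.
\end{proposition}

\begin{proof}
Choose compact sets $C_k$ with $\int_{E\setminus C_k}f\,d\xi_\alpha\le4^{-k}$ for all $\alpha$, and put $\psi=1+\sum_{k\ge1}2^k\chi_{E\setminus C_k}$. Then $s=\sup_\alpha\int\psi f\,d\xi_\alpha$ is finite. The set $\{\eta:\int\psi\,d\eta\le r\}$ is tight, so it has compact closure in $\Mfin(E)$. By Markov's inequality, its complement has $(\sigma_f)_*\Prob_\alpha$-measure at most $s/r$.
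\end{proof}

\subsection{Application to induced processes and perturbations}

\begin{proposition}\label{tight-gram}
Let $(L_\alpha,g_\alpha,w^{\alpha})$ be triples with the same $m$ and with $\Pi_\alpha\in\scrI_{1,\loc}$, and let $f\ge0$. Assume
\begin{enumerate}
\item $G_\alpha\ge\gamma$ for some $\gamma>0$ and all $\alpha$;
\item the families $f\xi_{\Pi_\alpha}$ and $f|w_i^{\alpha}|^2\mu$, $i=1,\dots,m$, are tight.
\end{enumerate}
Then the family $(\sigma_f)_*\Prob_{P_\alpha}$ is tight.
\end{proposition}

\begin{proof}
Taking traces in \eqref{sandwich} gives $\xi_{P_\alpha}(B)\le\gamma^{-1}\|\chi_BT_\alpha\|_2^2$ for bounded $B$. Hence
$$\xi_{P_\alpha}\le\gamma^{-1}\Bigl(\xi_{\Pi_\alpha}+\sum_{i=1}^m|w_i^\alpha|^2\mu\Bigr),$$
and Proposition \ref{tight} applies.
\end{proof}

\begin{corollary}
Under assumption (2) above, the family $(\sigma_f)_*\Prob_{P_\alpha}$ is tight in each of the following situations, which are those of Propositions II.3.9 and II.3.11.
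\begin{enumerate}
\item[(i)] $m=0$ and $\sup_\alpha\|(1-g_\alpha)\Pi_\alpha\|<1$.
\item[(ii)] $g_\alpha=1$, and each $w_k^\alpha$ is a unit vector making an angle at least $\delta$ with $L_\alpha+\Span(w_1^\alpha,\dots,w_{k-1}^\alpha)$, where $\delta\in(0,\pi/2]$ is fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), formula \eqref{gram} gives $G_\alpha\ge1-\|(1-g_\alpha)\Pi_\alpha\|$. In (ii), use the inequality $\|x+y\|^2\ge(1-\cos\delta)(\|x\|^2+\|y\|^2)$, valid when $|\langle x,y\rangle|\le\|x\|\|y\|\cos\delta$. Applying it $m$ times gives $G_\alpha\ge(1-\cos\delta)^m$.
\end{proof}

\end{document}
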